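\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\bt{\mathbf{t}}
\def\bs{\mathbf{s}}
\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}
\def\X{{\mathcal X}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\aff}{aff}
\newtheorem{theo}{Theorem}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title[Invariant densities of PDMP's with resets]{Invariant densities of Piecewise Deterministic Markov Processes with resets: existence without recurrence, smoothness at every jump rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study interacting particles which follow a flow and are reset to $0$ when they jump. For Lipschitz coefficients, a one-step transversality condition makes any invariant probability measure absolutely continuous, without Harris recurrence and without a good succession of jumps. The condition is also necessary if a jump forgets the position of the jumping particle. For leaky neurons, the invariant density is $C^k$ outside finitely many hyperplanes, however slow the jumps are. For non-degenerate analytic systems with an attracting equilibrium, it is $C^k$ outside a compact null set. Examples show that these statements cannot be made global, nor extended to all systems.
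\end{abstract}
\maketitle

\section{Introduction}
Let $X_t=(X^1_t,\dots,X^N_t)$ be the piecewise deterministic Markov process (PDMP, see Davis (1993) \cite{davis}) on $\R^N$ with generator
\begin{equation}\label{eq:gen}
\mathcal Lg(x)=\langle b(x),\nabla g(x)\rangle+\sum_{i=1}^N f_i(x)\,[g(\Delta_i(x))-g(x)],\qquad \Delta_i^i\equiv0 .
\end{equation}
Particle $i$ jumps at rate $f_i$. It is then sent to $0$, and every other particle $j$ is sent to $\Delta_i^j(x)$. Such \emph{house-of-cards} systems describe networks of spiking neurons, see Duarte and Ost (2016) \cite{DO} and Hodara, Krell and L\"ocherbach (2016) \cite{HKL}. We ask when an invariant probability measure $m$ has a density, and how smooth this density is. All the continuous randomness lies in the jump times, and each jump collapses the state space onto a hyperplane.

The closest earlier work is L\"ocherbach (2016) \cite{L}, which we quote in its version of January 2016. Its main theorem (Section 3.6 there) gives $m\ll\Leb$ for smooth $b$ and $\Delta_i$ under three hypotheses.
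\begin{itemize}
\item[(H)] The process is Harris recurrent.
\item[(G)] Some succession of jumps is \emph{good}: the derivative of the endpoint with respect to the jump times has rank $N$, uniformly in the starting point.
\item[(S)] For all $i$ and $x$, the columns of $D\Delta_i(x)$ and $b(\Delta_i(x))$ span $\R^N$.
\end{itemize}
Density is created by (G), preserved by (S) and spread by (H). Rank conditions like (G) also underlie Bakhtin and Hurth (2012) \cite{BH}, Bena\"{\i}m et al.\ (2015) \cite{BLMZ} and Czapla et al.\ (2021) \cite{CHW}, where spatial jumps are absent or non-singular. Smoothness has mostly been studied for randomly switched vector fields: in dimension one \cite{BHM,hahn}, on the two-dimensional torus \cite{BHLM}, and in any dimension for fast switching by Bena\"{\i}m and Tough (2022) \cite{BT}. For \eqref{eq:gen} with a non-interacting flow, Section 3.7 of \cite{L} asserts that the density is $C^k$ wherever no coordinate is at an equilibrium, provided that
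\begin{equation}\label{eq:balance}
Bk<Nf_0-(N-1)B .
\end{equation}
Here $f_0$ is a lower bound for the rates and $B$ bounds the derivatives of the drift. The question of other regimes is raised there.

Our first result is that the resets themselves create density. The rank of the derivative with respect to the jump times never decreases, and it increases whenever the direction erased by a jump has not yet been reached by the noise. Hence (H) and (G) can both be dropped if the erased directions form a basis. If $\Delta_i(x)$ does not depend on $x^i$, as for the transitions considered in Sections 3.6 and 3.7 of \cite{L}, then $m\ll\Leb$ \emph{if and only if} (S) holds $m$-almost everywhere (Theorem \ref{theo:ac}). Lipschitz coefficients and measurable rates suffice, and we obtain the optimal bound on the singular part of the transition probabilities. For arbitrary jumps, (G) is superfluous under (H) (Proposition \ref{prop:harris}).

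We then prove smoothness with no condition such as \eqref{eq:balance}. For the neuron model of \cite{L}, with weights of any sign, the density is $C^k$ outside an explicit finite union of affine subspaces (Theorem \ref{theo:neuron}). For non-degenerate analytic systems with an attracting equilibrium, whose flow may be interacting, it is $C^k$ outside a compact null set (Theorem \ref{theo:analytic}). What the balance between $f_0$ and $B$ governs is integrability, and we find the sharp threshold (Theorem \ref{theo:Lq}).

The exceptional sets cannot be avoided. At every jump rate, the density may be discontinuous away from the equilibria (Example \ref{ex:two}), so that the assertion under \eqref{eq:balance} does not hold as stated. One cannot take $k=\infty$ (Example \ref{ex:three}). Without a leak, the discontinuities may be dense in the support (Example \ref{ex:five}). We do not classify all systems whose density is $C^k$ on an open set of full measure.

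Among our tools, the coarea criterion for Lipschitz maps is used as in Bouleau and Hirsch \cite{BoH}, and the differentiation formula for simplex splines is due to Micchelli (1980) \cite{M}. Integration by parts in the jump times, with weights removing the boundary terms, comes from the Malliavin calculus for jump processes, see Carlen and Pardoux (1990) \cite{CP}. Stopping times were used for regularity questions, in a different way, in \cite{BT}.

Section \ref{sec:2} fixes the setting and Section \ref{sec:3} treats absolute continuity. Sections \ref{sec:4} and \ref{sec:5} contain the two smoothness theorems. Section \ref{sec:6} is about integrability and the examples. One analytic lemma is proved in the Appendix.

\section{Main assumptions and preliminaries}\label{sec:2}
\subsection{The dynamics}
The following assumption is in force throughout.

\begin{ass}\label{ass:1}
The drift $b$ is locally Lipschitz and of linear growth. The maps $\Delta_i$ are locally Lipschitz, with $\Delta_i^i\equiv0$. The rates $f_i:\R^N\to(0,\infty)$ are Borel and locally bounded. The process does not explode, whatever its starting point.
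\end{ass}

We write $\gamma_t$, $t\in\R$, for the flow of $b$. It is locally Lipschitz in $(t,x)$, so each $\gamma_t$ is locally bi-Lipschitz. Let $\bar f=\sum_if_i$, and let $T_1<T_2<\dots$ be the jump times. A \emph{word} $\ii=(i_1,\dots,i_n)$ lists the indices of successive jumping particles, \emph{the most recent one first}. For a given word, the jump times in $[0,T]$ have a Lebesgue density, the \emph{likelihood}. It is the product of the rates at the jumps and of $\exp(-\int_0^T\bar f(X_s)ds)$. The letter $m$ denotes any invariant probability measure. We assume neither recurrence nor uniqueness.

A locally Lipschitz map $\phi:\R^n\to\R^d$ is differentiable almost everywhere, and the coarea and area formulas give the following, see \cite[3.1.6, 3.2.3, 3.2.11]{F}.
\begin{itemize}
\item[(F1)] If $O\subset\R^d$ is null, so is $\{s:\phi(s)\in O,\ \operatorname{rank}D\phi(s)=d\}$.
\item[(F2)] If $n=d$ and $\det D\phi=0$ almost everywhere on $E$, then $\phi(E)$ is null.
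\end{itemize}

\subsection{Decomposition at the last jump}
Suppose that the rates are bounded away from zero on a set carrying $m$, and let $\emptyset\ne S\subset\{1,\dots,N\}$. In the stationary process there is a last jump before time $0$ by a particle of $S$. The Markov property and the compensation formula give, for $g\ge0$,
\begin{equation}\label{eq:last}
m(g)=\sum_{i\in S}\int m(dx)f_i(x)\int_0^\infty E_{\Delta_i(x)}\big[g(X_t);\text{ no jump of $S$ in }(0,t]\big]\,dt .
\end{equation}
For $S=\{1,\dots,N\}$ this is the representation of \cite[Section 2.2]{L}.

\section{Existence of a Lebesgue density}\label{sec:3}
\subsection{Transversal configurations}
The directions erased at $x$ by a jump of $i$ form the set
$$K_i(x)=\{h\in\R^N:\Delta_i(x+\eps h)-\Delta_i(x)=o(\eps)\text{ as }\eps\to0\}.$$
It is the kernel of $D\Delta_i(x)$ whenever this derivative exists.

\begin{defin}
A point $x$ is \emph{transversal} if $b^i(\Delta_i(x))\ne0$ for all $i$, and if there is a basis $k_1,\dots,k_N$ of $\R^N$ such that $K_i(x)\subset\R k_i$ for all $i$.
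\end{defin}

If $\Delta_i$ does not depend on $x^i$, then $K_i(x)$ contains the unit vector $e_i$. In that case, at a point where the $\Delta_i$ are differentiable, transversality is exactly the spanning condition in (S).

\begin{theo}\label{theo:ac}
Grant Assumption \ref{ass:1}.
\begin{enumerate}
\item If $m$-almost every point is transversal, then $m\ll\Leb$.
\item The converse holds if, for each $i$, $\Delta_i(x)$ does not depend on $x^i$.
\item If all points are transversal and all $f_i\ge f_0>0$, then for all $x$ and $T$ the singular part of $P_x(X_T\in\cdot)$ has mass at most $1-(1-e^{-f_0T})^N$.
\end{enumerate}
\end{theo}

The bound in (3) is attained by independent particles with $b^i\equiv1$ and $f_i\equiv f_0$.

\begin{ex}
Let $\Delta_i^j(x)=x^j+W_{i\to j}$ for $j\neq i$, with an arbitrary interacting drift. Then $m\ll\Leb$ if and only if $m\{b^i\circ\Delta_i=0\}=0$ for all $i$.
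\end{ex}

\subsection{Skeletons and their rank}
Fix the starting point $x$. Define locally Lipschitz maps $\eta_\ii:\R^n\to\R^N$, where $n$ is the length of $\ii$, by
$$\eta_\emptyset=x,\qquad \eta_{i\ii}(\bs,s)=\gamma_{-s}\circ\Delta_i\circ\gamma_s(\eta_\ii(\bs)).$$
If $\ii$ is the word of the jumps up to time $t$, then $X_t=\gamma_t(\eta_\ii(T_1,\dots,T_n))$. Let $r_\ii(\bs)$ be the rank of $D\eta_\ii(\bs)$, taken to be $0$ where the derivative does not exist.

\begin{lem}\label{lem:rank}
For almost every $(\bs,s)$ such that $y=\gamma_s(\eta_\ii(\bs))$ is transversal, we have $r_{i\ii}(\bs,s)\ge r_\ii(\bs)$ for all $i$, with strict inequality for at least $N-r_\ii(\bs)$ indices $i$.
\end{lem}

\begin{proof}
We may suppose that $\eta_\ii$ and $\phi=\gamma_s\circ\eta_\ii$ are differentiable at $\bs$, and that all $\eta_{i\ii}$ are differentiable at $(\bs,s)$. As $\gamma_s$ is locally bi-Lipschitz, $D\phi$ and $D\eta_\ii$ have the same kernel. So the image $V$ of $D\phi$ has dimension $r=r_\ii(\bs)$.

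Let $(h,\tau)\in\ker D\eta_{i\ii}(\bs,s)$. Then
\begin{align*}
\Delta_i\big(\gamma_{s+\eps\tau}(\eta_\ii(\bs+\eps h))\big)&=\gamma_{s+\eps\tau}\big(\eta_{i\ii}(\bs,s)+o(\eps)\big)\\
&=\Delta_i(y)+\eps\tau\, b(\Delta_i(y))+o(\eps).
\end{align*}
The $i$-th coordinate of $\Delta_i$ vanishes and $b^i(\Delta_i(y))\ne0$. Hence $\tau=0$. The left side is then $\Delta_i(y+\eps D\phi\,h)+o(\eps)$, so that $D\phi\,h\in K_i(y)\subset\R k_i$. Thus the kernel has dimension at most $n-r+1_{\{k_i\in V\}}$, which means that
$$r_{i\ii}(\bs,s)\ge r+1_{\{k_i\notin V\}}.$$
At most $r$ vectors of the basis $k_1,\dots,k_N$ lie in $V$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:ac}}
Under $P_x$, put $\rho_t=r_\ii(T_1,\dots,T_n)$, where $\ii$ is the word of the jumps up to time $t$. Let $\rho^i_t$ be the value which $\rho_t$ would take if particle $i$ jumped at time $t$. This is a predictable process. By (F1), for every $t$ and every Lebesgue-null Borel set $O$,
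\begin{equation}\label{eq:full}
P_x(X_t\in O,\ \rho_t=N)=0 .
\end{equation}

{\bf Step 1.} Suppose that $X_t$ is transversal $P_x\otimes dt$-almost everywhere. The jump times have densities, so Lemma \ref{lem:rank} shows that, $P_x\otimes dt$-almost everywhere,
\begin{equation}\label{eq:up}
\rho_t^i\ge\rho_t\ \text{ for all }i,\qquad \#\{i:\rho^i_t>\rho_t\}\ge N-\rho_t .
\end{equation}
By compensation, $\rho$ has almost surely no downward jump. It therefore has at most $N$ upward jumps. Put $\underline f=\min_if_i$. Compensating again and using \eqref{eq:full},
$$N\ge E_x\int_0^\infty\underline f(X_t)1_{\{\rho_t<N\}}\,dt\ge E_x\int_0^\infty(\underline f1_O)(X_t)\,dt .$$
Under the hypothesis of (1), this applies to $m$-almost every $x$. Integration in $x$ gives $\int_0^\infty m(\underline f1_O)\,dt\le N$. Hence $m(O)=0$, which proves (1).

{\bf Step 2.} For (3), let $\psi(r,t)=(1-e^{-f_0(T-t)})^{N-r}$, with $\psi(N,\cdot)=1$. This function is nondecreasing in $r$, and
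$$\partial_t\psi(r,t)+(N-r)f_0\,[\psi(r+1,t)-\psi(r,t)]=0,\qquad r<N .$$
By \eqref{eq:up}, $\psi(\rho_t,t)$ is a submartingale on $[0,T]$. Thus $P_x(\rho_T=N)\ge\psi(0,0)$, and (3) follows from \eqref{eq:full}.

{\bf Step 3.} For (2), suppose that $m\ll\Leb$. Let $H_i=\{x^i=0\}$. By (F2), the critical values of $\Delta_i:H_i\to H_i$ lie in a null Borel subset of $H_i$. Let $Z_i$ be the union of this subset and of $H_i\cap\{b^i=0\}$. At $m$-almost every $x$ all the $\Delta_i$ are differentiable. If moreover $\Delta_i(x)\notin Z_i$ for all $i$, then $K_i(x)=\R e_i$ and $x$ is transversal. So it suffices to show that $m(\Delta_i^{-1}(Z_i))=0$.

If $y\in H_i$ and $b^i(y)=0$, then $b(y)\in H_i$ and $\gamma_{t+\eps}(y-\eps b(y))=\gamma_t(y)+o(\eps)$. Hence the Jacobian of the map $(t,y)\mapsto\gamma_t(y)$ from $\R\times H_i$ to $\R^N$ vanishes almost everywhere on $\R\times Z_i$. By (F2), the image of $\R\times Z_i$ lies in a null Borel set $O$. If $m(\Delta_i^{-1}(Z_i))>0$, the stationary process jumps into $Z_i$ with positive probability, and then spends a positive time in $O$. This contradicts $m(O)=0$. \qed

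\subsection{The Harris recurrent case}
Under (H), the erased directions play no role. The next proposition, whose proof does not use $\Delta_i^i\equiv0$, contains the main theorem of \cite{L}.

\begin{prop}\label{prop:harris}
Suppose that the process is Harris recurrent and that the spanning condition in (S) holds at Lebesgue-almost every $x$. Then $m\ll\Leb$.
\end{prop}

\begin{proof}
Almost everywhere, the derivative of $(t,x)\mapsto\gamma_t(\Delta_i(x))$ has kernel $\{(\tau,h):\tau b(\Delta_i(x))+D\Delta_i(x)h=0\}$, hence rank $N$. By (F1), preimages of null sets under this map are null. Start the process from an absolutely continuous law. By induction, $X_{T_n-}$ has an absolutely continuous law on $\{T_n<\infty\}$, and almost surely the process spends no time in a given null set $O$. But a Harris recurrent process spends an infinite time in $O$ if $m(O)>0$, see \cite{KM}.
\end{proof}

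\begin{rem}
Condition (S) alone is not enough for general jumps. Take $N=2$, $b\equiv(1,1)$, $f_i\equiv1$, $\Delta_1(x)=(0,(x^2-x^1)/3)$ and $\Delta_2(x)=((x^1-x^2-2)/3,0)$. Then (S) holds, but $K_1=K_2$. The difference $d=X^2-X^1$ only moves by the maps $d\mapsto d/3$ and $d\mapsto(d+2)/3$, so its stationary law is the Cantor measure.
\end{rem}

\section{Smoothness of the density for interacting neurons}\label{sec:4}
\subsection{The exceptional set}
In this section
\begin{equation}\label{eq:neuron}
b(x)=-\lambda(x-v),\qquad\Delta_i^j(x)=x^j+W_{i\to j}\quad(j\ne i),
\end{equation}
where $\lambda>0$, $v\in(\R\setminus\{0\})^N$ and the weights $W_{i\to j}$ are arbitrary real numbers. All points are transversal, so $m$ has a density.

The \emph{knots} of a word $\ii$ of length $n\ge0$ are
$$z_0=v,\qquad z_l=\Delta_{i_1}\circ\dots\circ\Delta_{i_l}(v),\quad1\le l\le n .$$
Fix $k\ge0$. Call a nonempty set $J\subset\{0,\dots,n\}$ \emph{admissible} if it omits at most $k+1$ indices, and \emph{flat} if the affine hull $\aff\{z_l:l\in J\}$ is not $\R^N$. Let $\Sigma_k$ be the union of these hulls over all words and all flat admissible $J$. It depends neither on the rates nor on $\lambda$. Put $U_\eps=\{y:\operatorname{dist}(y,\Sigma_k)>\eps\}$.

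\begin{theo}\label{theo:neuron}
The set $\Sigma_k$ is a finite union of proper affine subspaces. Suppose that the $f_i:\R^N\to(0,\infty)$ are $C^k$, and bounded together with their derivatives up to order $k$. Then $m$ has a density which is $C^k$ on $\R^N\setminus\Sigma_k$. The density and its derivatives up to order $k$ are bounded on each $U_\eps$.
\end{theo}

We prove the first assertion at once. Let $\Pi_i$ be the projection which sets coordinate $i$ to zero, and let $d_i=\Delta_i(v)-v$. Then
$$\Delta_i(x)-v=\Pi_i(x-v)+d_i,\qquad z_l-z_{l-1}=\Pi_{i_1}\cdots\Pi_{i_{l-1}}d_{i_l}.$$
These steps take finitely many values. If $J$ is admissible, then $z_{\min J}-v$ and the differences between consecutive knots of $J$ are sums of at most $k+2$ steps. They thus belong to a finite set $\mathcal D$ which does not depend on the word. So only finitely many affine hulls occur.

For the rest of the proof we rescale time so that $\lambda=1$. We fix $A\ge2$ and $F\ge1$ such that $|d_i|\le A$ and $f_i\le F$ for all $i$.

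\subsection{Transition probabilities as weighted splines}
\begin{lem}\label{lem:trans}
Let $0<\eps\le1$. There is a constant $C$ such that, whenever
\begin{equation}\label{eq:forget}
e^{-T}\big((k+1)A+|x-v|\big)\le\eps,
\end{equation}
the measure $P_x(X_T\in\cdot)$ has on $U_\eps$ a $C^k$ density whose $C^k$ norm is at most $\exp(Ce^T)$.
\end{lem}

\begin{proof}
Put $\delta=e^{-T}\le1/2$. We estimate the contribution of a fixed word $\ii$ of length $n$. Constants do not depend on $\ii$, $n$, $T$ or $x$.

{\bf Step 1.} Write the jump times as $T+\log u_l$, where $1=u_0>u_1>\dots>u_n>u_{n+1}=\delta$. For $u_{l+1}<u<u_l$, the position at time $T+\log u$ is $v+y_l/u$, where
$$y_n=\delta(x-v),\qquad y_{l-1}=\Pi_{i_l}y_l+u_ld_{i_l}.$$
We parametrize the times by the simplex $\Theta=\{\theta\in\R_+^{n+1}:\theta_0+\dots+\theta_n=1\}$, setting $u_l=\delta+(1-\delta)\sum_{j\ge l}\theta_j$. This gives
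$$X_T=v+y_0=\sum_{l=0}^n\theta_l\zeta_l,\qquad\zeta_l=(1-\delta)z_l+\delta z_n+\delta\,\Pi_{i_1}\cdots\Pi_{i_n}(x-v).$$

Let $J$ be admissible. Then $\aff\{\zeta_l:l\in J\}$ is the translate of $\aff\{z_l:l\in J\}$ by the vector $\delta(z_n-z_{\max J}+\Pi_{i_1}\cdots\Pi_{i_n}(x-v))$, whose norm is at most $\eps$ by \eqref{eq:forget}. We obtain the following alternative.
\begin{itemize}
\item[(a)] If $J$ is flat, then $\aff\{\zeta_l:l\in J\}$ does not meet $U_\eps$.
\item[(b)] Otherwise, some $N$ differences $\zeta_j-\zeta_l$ with $j,l\in J$ form, up to the factor $1-\delta$, one of the finitely many bases contained in $\mathcal D$.
\end{itemize}
In case (b), multilinearity of the determinant also provides $I\subset J$ with $|I|=N+1$ such that the simplex with vertices $\zeta_l$, $l\in I$, has volume at least $1/C$.

{\bf Step 2.} In the variables $\theta_1,\dots,\theta_n$ the likelihood is
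$$\varphi_\ii=(1-\delta)^n\prod_{l=1}^n\frac{f_{i_l}(v+y_l/u_l)}{u_l}\ \prod_{l=0}^n\exp\Big(-\int_{u_{l+1}}^{u_l}\bar f(v+y_l/u)\frac{du}u\Big).$$
For a function $\varphi$ on $\Theta$, let $\|\varphi\|_\ell$ be the largest supremum norm of its derivatives of order $0,\dots,\ell$ along the fields $\partial_{\theta_j}-\partial_{\theta_l}$. The $u_l$ and $y_l$ are affine in $\theta$, with $u_l\in[\delta,1]$ and $|y_l|\le nA+1$ on $\Theta$. So each of the $2n+1$ factors has $\|\cdot\|_k\le C((n+1)/\delta)^C$. A derivative of order at most $k$ acts on at most $k$ factors. The remaining ones are bounded by $F/\delta$ in the first product and by $1$ in the second. Hence
\begin{equation}\label{eq:weight}
\|\varphi_\ii\|_k\le C\,((n+1)/\delta)^C\,(F/\delta)^n .
\end{equation}

{\bf Step 3.} Let $\sigma_J$ be the Lebesgue measure, of mass $1/(|J|-1)!$, on the face $\{\theta_l=0,\ l\notin J\}$ of $\Theta$. Let $M_J[\varphi]$ be the image of $\varphi\,\sigma_J$ under $\theta\mapsto\sum\theta_l\zeta_l$. We claim that if $0\le\ell\le k$, if $J$ omits at most $k-\ell$ indices and if $\varphi\in C^\ell(\Theta)$, then $M_J[\varphi]$ has a $C^\ell$ density on $U_\eps$, with
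\begin{equation}\label{eq:spline}
\|M_J[\varphi]\|_{C^\ell(U_\eps)}\le\frac{C\,\|\varphi\|_\ell}{((n-k-N)_+)!}.
\end{equation}
If $J$ is flat, $M_J[\varphi]$ vanishes on $U_\eps$ by (a). So suppose that we are in case (b).

Let $\ell=0$, and let $\beta_l$, $l\in I$, be the barycentric coordinates relative to the points $\zeta_l$, $l\in I$. We use as variables $y=\sum\theta_l\zeta_l$ and $\theta'=(\theta_j)_{j\in J\setminus I}$. Then
$$\theta_l=\beta_l(y)-\sum_{j\in J\setminus I}\theta_j\beta_l(\zeta_j),\qquad l\in I .$$
Up to a constant factor which is at most $C$, the density at $y$ is the integral of $\varphi\prod_{l\in I}1_{\{\theta_l\ge0\}}$ over $\{\theta'\ge0,\ \sum\theta'_j\le1\}$. This set has volume $1/(|J|-N-1)!$, which gives the bound. By dominated convergence the density is continuous at $y$, unless some $\theta_l$, $l\in I$, vanishes identically in $\theta'$. In that case $y$ and all $\zeta_j$, $j\in J\setminus\{l\}$, lie in the hyperplane $\{\beta_l=0\}$, which is the affine hull of these $\zeta_j$. Then $J\setminus\{l\}$ is admissible and flat, so $y\notin U_\eps$ by (a).

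Let $\ell\ge1$. Integration by parts along $\partial_{\theta_j}-\partial_{\theta_l}$ gives the weighted form of Micchelli's formula: in the sense of distributions, for $j\ne l$ in $J$,
$$\langle\zeta_j-\zeta_l,\nabla\rangle M_J[\varphi]=M_J[(\partial_{\theta_j}-\partial_{\theta_l})\varphi]+M_{J\setminus\{j\}}[\varphi]-M_{J\setminus\{l\}}[\varphi].$$
By (b), each first partial derivative of $M_J[\varphi]$ is a combination of $N$ such expressions with bounded coefficients. The claim follows by induction on $\ell$.

{\bf Step 4.} The law of $X_T$ is the sum over all words of the measures $M_{\{0,\dots,n\}}[\varphi_\ii]$. By \eqref{eq:weight} and \eqref{eq:spline}, the sum of their $C^k(U_\eps)$ norms is at most
\[
C\sum_{n\ge0}\Big(\frac{n+1}\delta\Big)^C\frac{(NF/\delta)^n}{((n-k-N)_+)!}\le\exp(C'/\delta).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{theo:neuron}}
The jump times are among those of a Poisson process $\mathcal N$ of rate $NF$, and a jump increases $|X-v|$ by at most $A$. Therefore
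$$|X_t-v|\le e^{-t}|X_0-v|+A\int_0^te^{-(t-s)}d\mathcal N_s .$$
Letting $t\to\infty$, we see that under $m$ the variable $|x-v|$ is stochastically dominated by $A\int_0^\infty e^{-s}d\mathcal N_s$. The exponential moment of order $c$ of the latter is $\exp(NF\int_0^1(e^{cAu}-1)\,du/u)<\infty$. So $\sup_{0\le t\le1}|X_t-v|$ has exponential moments of all orders under $P_m$.

Consider the stationary process on $(-\infty,0]$, fix $\eps\le1$, and put
$$\tau=\inf\{t\le0:e^t((k+1)A+|X_t-v|)\ge\eps/2\}<0.$$
A union bound over unit intervals gives $P(\tau<-j)\le C_c\exp(-ce^j)$ for all $c>0$ and $j\in\N$. So $\tau$ is a finite stopping time, and $E\exp(Ce^{-\tau})<\infty$ for every $C$. Moreover $e^\tau((k+1)A+|X_{\tau-}-v|)\le\eps/2$ and $|X_\tau-v|\le|X_{\tau-}-v|+A$. Hence the pair $(T,x)=(-\tau,X_\tau)$ satisfies \eqref{eq:forget}.

By the strong Markov property, $m$ is the mixture of the measures $P_x(X_T\in\cdot)$ over the law of this pair. By Lemma \ref{lem:trans} and dominated convergence, $m$ has on $U_\eps$ a $C^k$ density of norm at most $E\exp(Ce^{-\tau})$. \qed

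\section{Smoothness of the density for analytic systems}\label{sec:5}
\subsection{Non-degenerate systems}
We now allow nonlinear jumps and a nonlinear, interacting flow. For a word $\ii$ of length $n$ and waiting times $\bt\in\R_+^n$, let
$$\Phi_\ii(\bt,x)=\gamma_{t_1}\circ\Delta_{i_1}\circ\dots\circ\gamma_{t_n}\circ\Delta_{i_n}(x),\qquad\partial_l=\partial/\partial t_l .$$

\begin{ass}\label{ass:an}
1. A compact set $\X$ is mapped into itself by all $\Delta_i$ and all $\gamma_t$, $t\ge0$. Near $\X$, the maps $b$ and $\Delta_i$ are real analytic and the $f_i$ are $C^\infty$.

2. All orbits of the flow in $\X$ converge to a point $v$, and the eigenvalues of $Db(v)$ have negative real parts.

3. There is $L$ such that, for every word $\ii$ of length $L$, the map $\bt\mapsto\Phi_\ii(\bt,v)$ has rank $N$ at some point of $\R_+^L$.
\end{ass}

\begin{theo}\label{theo:analytic}
Grant Assumption \ref{ass:an}. For every $k$ there is a compact Lebesgue-null set $\Sigma$, not depending on the rates, such that every invariant probability measure on $\X$ has a density which is $C^k$ on $\R^N\setminus\Sigma$.
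\end{theo}

\begin{rem}
Item 3 is generic in the non-interacting case, where $b^j(x)=\tilde b(x^j)$ and $\Delta_i^j$ depends only on $x^j$. Indeed, linearize the one-dimensional flow, so that $v=0$ and $\gamma_t(x)=e^{-\lambda t}x$ in the new coordinates. Let $d_i=\Delta_i(v)$ and $D\Delta_i(v)=\operatorname{diag}(\mu_i^1,\dots,\mu_i^N)$, where $\mu_i^i=0$. As all waiting times tend to infinity,
$$e^{\lambda(t_1+\dots+t_l)}\partial_l\Phi^j_\ii\longrightarrow-\lambda\,\mu^j_{i_1}\cdots\mu^j_{i_{l-1}}d^j_{i_l}.$$
Take $L=N$ and suppose that all $d_i^j\ne0$. The determinant of the limit is a nonzero polynomial in the $\mu_i^j$, $i\ne j$. To see this, note that distinct permutations give distinct monomials. A nonzero term is obtained by matching each letter of $\ii$ with the position of its first occurrence, and the other rows with the other columns. So item 3 holds outside a proper algebraic set of multipliers $\mu$.

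For instance, the theorem applies to leaky neurons with conductance synapses $\Delta_i^j(x)=x^j+g_{ij}(E_{ij}-x^j)$, $0<g_{ij}<1$, for almost all $(g,E)$. The additive model \eqref{eq:neuron} violates item 3 if $N\ge3$, which is why it needs its own proof.
\end{rem}

Let $\omega(t)=1-e^{-t}$. For a word $\jj$ of length $L+1$, put
$$D_\jj(\bt,x)=\prod_l\omega(t_l)\cdot\det\sum_l\partial_l\Phi_\jj\,(\partial_l\Phi_\jj)^T .$$
The following lemma is proved in the Appendix. Its point is that $r$ does not depend on $T$.

\begin{lem}\label{lem:sink}
1. As $t\to\infty$, $\gamma_t(x)-v$ and all its derivatives in $(t,x)$ tend to $0$ uniformly on $\X$.

2. There is an integer $r\ge1$ such that, for all $T$, $\jj$, $x\in\X$ and $\eps>0$,
$$\Leb\{\bt\in[0,T]^{L+1}:D_\jj(\bt,x)\le\eps\}\le C_T\,\eps^{1/r}.$$
\end{lem}

\subsection{Proof of Theorem \ref{theo:analytic}}
Iterating \eqref{eq:last} with $S=\{1,\dots,N\}$ gives, for every $n$,
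\begin{equation}\label{eq:iter}
m(g)=\sum_{|\ii|=n}\int_\X m(dx)\int_{\R_+^n}w_\ii(\bt,x)\,g(\Phi_\ii(\bt,x))\,d\bt .
\end{equation}
Here $w_\ii$ is the product of the $n$ jump rates and of the $n$ survival probabilities along the path. By the first part of Lemma \ref{lem:sink}, all derivatives of $\Phi_\ii$ are bounded. Also, $w_\ii$ and its derivatives decay exponentially in $\bt$, uniformly in $x$. By the second part, $\Phi_\ii(\cdot,x)$ has rank $N$ almost everywhere if $n=L+1$. Hence $m\ll\Leb$.

{\bf Step 1.} Fix an integer $R>4Nr(k+N)$ and let $n=R(L+1)$. For a word $\ii$ of length $n$, write $\Phi=\Phi_\ii$ and
$$\Gamma=\sum_{l=1}^n\omega(t_l)\,\partial_l\Phi\,(\partial_l\Phi)^T,\qquad\widetilde\Gamma=\Gamma+D_x\Phi\,(D_x\Phi)^T .$$
With the convention $\gamma_\infty\equiv v$, the maps $\Phi$, $\Gamma$ and $\widetilde\Gamma$ extend continuously to the compact space $[0,\infty]^n\times\X$. Let $\Sigma$ be the union, over the words of length $n$, of the compact sets $\Phi(\{\det\widetilde\Gamma=0\})$.

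Consider a face on which some $t_l$ equal $0$, some equal $\infty$, and the others vary in $(0,\infty)$. On this face $\Phi$ is a smooth function of the free times and of $x$, and the zeros of $\det\widetilde\Gamma$ are critical points of this function. By Sard's theorem, $\Sigma$ is null.

{\bf Step 2.} Let $\chi\in C_c^\infty(\R^N\setminus\Sigma)$. In this step we only consider points $(\bt,x)$ with $\Phi\in\operatorname{supp}\chi$. By compactness, $\widetilde\Gamma\ge c\,\mathrm{Id}$ there. By Lemma \ref{lem:sink}, there is $T$ such that $\|D_x\Phi\|^2\le c/2$ as soon as one $t_l$ exceeds $T$. In that case $\Gamma\ge\frac c2\,\mathrm{Id}$.

Now cut $\ii$ into $R$ blocks of length $L+1$. For a block $\beta$, let $D_\beta$ be the corresponding function $D_\jj$, evaluated at the times of the block and at the position from which the block starts. Let $M$ be the spatial derivative of the composition of the blocks more recent than $\beta$. Keeping in $\Gamma$ only the terms of block $\beta$, we get $D_\beta MM^T\le C\Gamma$. The chain rule gives $D_x\Phi(D_x\Phi)^T\le CMM^T$. Since $D_\beta$ is bounded,
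$$cD_\beta\,\mathrm{Id}\le D_\beta\widetilde\Gamma\le C\,\Gamma .$$
For small $\eps$, the inequality $\det\Gamma\le2\eps$ thus forces $\bt\in[0,T]^n$ and $D_\beta\le C\eps^{1/N}$ for all $\beta$. The function $D_\beta$ does not depend on the times of more recent blocks. Integrating block by block, the most recent one first, we obtain from Lemma \ref{lem:sink}, uniformly in $x$,
\begin{equation}\label{eq:small}
\Leb\{\bt:\Phi\in\operatorname{supp}\chi,\ \det\Gamma\le2\eps\}\le C\eps^{R/(Nr)} .
\end{equation}

{\bf Step 3.} By \eqref{eq:iter}, the Fourier transform of $\chi m$ is a finite sum of averages in $x$ of the integrals $\int w_\ii\,\chi(\Phi)e^{\mathrm i\langle\xi,\Phi\rangle}d\bt$. Let $|\xi|$ be large and $\eps=|\xi|^{-1/4}$. Take a smooth $\psi:\R\to[0,1]$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. By \eqref{eq:small}, inserting the factor $\psi(\det\Gamma/\eps)$ changes the integral by $O(|\xi|^{-R/(4Nr)})$.

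On $\{\det\Gamma\ge\eps\}$, the vector field
$$V=\sum_l\omega(t_l)\,\big\langle\Gamma^{-1}\xi/|\xi|,\,\partial_l\Phi\big\rangle\,\partial_l$$
satisfies $V\langle\xi,\Phi\rangle=|\xi|$. The derivatives of order $j$ of its coefficients are $O(\eps^{-1-j})$, and those of the cutoff are $O(\eps^{-j})$. Integration by parts along $V$ produces no boundary term, because $\omega(0)=0$ and $w_\ii$ decays at infinity. After $j$ integrations by parts, the truncated integral is $O((|\xi|\eps^2)^{-j})=O(|\xi|^{-j/2})$. Consequently
$$|\widehat{\chi m}(\xi)|\le C|\xi|^{-R/(4Nr)}.$$
As $R/(4Nr)>k+N$, the measure $\chi m$ has a $C^k$ density. \qed

\section{Further discussion of non-interacting flows}\label{sec:6}
\subsection{Integrability of the density}
\begin{theo}\label{theo:Lq}
Suppose that $b^j$, $\Delta_i^j$ and $f_j$ depend only on $x^j$, and that $b^j$ and $\Delta_i^j$ are $C^1$. Suppose that, for constants $B\ge0$, $0<a\le1$ and $0<f_0\le F$,
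$$b^j(0)\ne0,\qquad(b^j)'\ge-B,\qquad|(\Delta_i^j)'|\ge a\ \ (i\ne j),\qquad f_0\le f_j\le F .$$
Let $1<q\le\infty$ and $\vartheta=1-1/q$. Then $m$ has a density in $L^q(\R^N)$ if
\begin{equation}\label{eq:Lq}
f_0>\vartheta B+NF(a^{-N\vartheta}-1).
\end{equation}
For the model \eqref{eq:neuron} this reads $f_0>\vartheta\lambda$. If moreover $f_j\equiv f_0$ and $q<\infty$, this condition is necessary, whatever the weights.
\end{theo}

\begin{proof}
We show by induction on $n=|S|$ that the marginal $m_S$ of the coordinates in $S$ belongs to $L^q$, starting from $m_\emptyset=1$.

{\bf Step 1.} Under an auxiliary law $\tilde P$, let only the particles $j\notin S$ jump, each at rate $f_0$ until its first jump and at rate $f_j(X^j_t)$ afterwards. Because of the resets, the law of the jump sequence does not depend on the starting point. The likelihood of a history on $[0,t]$ without jumps of $S$ is a product over the particles. Comparing the factors, it is at most $(F/f_0)^Ne^{-nf_0t}$ times its likelihood under $\tilde P$.

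Under $\tilde P$, the first jump time $\sigma$ is exponential with rate $(N-n)f_0$, and it is independent of the jump sequence seen from $\sigma$. Let $\Psi_t$ be the random diffeomorphism of $\R^S$ produced by the flow and the jumps during $[\sigma,\sigma+t]$. Let $\nu_i$ be the law of the $S$-coordinates of $\Delta_i(x)$ under $m$. Conditioning on $\sigma$ in \eqref{eq:last} gives
\begin{equation}\label{eq:dom}
m_S\le C\Big(\nu+\int_0^\infty e^{-nf_0t}\,\tilde E[(\Psi_t)_*\nu]\,dt\Big),\qquad\nu=\sum_{i\in S}\int_0^\infty e^{-Nf_0s}(\gamma_s)_*\nu_i\,ds .
\end{equation}
The term with $\Psi_t$ is absent if $n=N$.

{\bf Step 2.} By induction, $\nu_i$ is carried by $\{x^i=0\}$ and has a density $h_i\in L^q$ there. As $b^i(0)\ne0$, the map $(s,y)\mapsto\gamma_s(y)$ from $\R_+\times\{x^i=0\}$ to $\R^S$ is injective. Its Jacobian is at least $|b^i(0)|e^{-nBs}$ in absolute value. So the $i$-th term of $\nu$ has $L^q$ norm at most
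$$C\|h_i\|_q\,\|e^{-(Nf_0-n\vartheta B)s}\|_{L^q(\R_+)}<\infty .$$
The Jacobian of $\Psi_t$ is at least $e^{-nBt}a^{n(1+\mathcal N_t)}$ in absolute value, where $\mathcal N$ is a Poisson process of rate $NF$. Hence
$$\tilde E\|(\Psi_t)_*\nu\|_q\le C\exp\big(n\vartheta Bt+NF(a^{-n\vartheta}-1)t\big)\,\|\nu\|_q .$$
By \eqref{eq:Lq}, the integral in \eqref{eq:dom} converges in $L^q$.

{\bf Step 3.} In \eqref{eq:neuron} with $f_j\equiv f_0$, there is no jump during a time $t$ with probability $e^{-Nf_0t}$. So $m\{|x-v|\le\eps\}\ge c\,\eps^{Nf_0/\lambda}$ for small $\eps$. If the density is in $L^q$ with $q<\infty$, H\"older's inequality shows that this mass is $o(\eps^{N\vartheta})$. Thus $f_0>\vartheta\lambda$.
\end{proof}

\subsection{Limits to smoothness}
In the three examples below, the jumps are additive as in \eqref{eq:neuron}, weights which are not specified are zero, and all rates equal an \emph{arbitrary} constant $f>0$. The jump times are then independent Poisson processes, and the starting point is forgotten once every particle has jumped. So the process is Harris recurrent, and $m$ has a density $p$ by Theorem \ref{theo:ac}. The negative statements concern every version of $p$.

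\begin{ex}\label{ex:two}
Take $N=2$, $\lambda=1$, $v=(1,1)$ and $W_{1\to2}=W_{2\to1}=2$. \emph{For every $k\ge0$, $p$ is not $C^k$ near any point of the open segment from $(0,2k+2)$ to $v$.}

The density $\pi$ of $X^2$ vanishes on $(-\infty,0)$ and solves, in the sense of distributions,
$$((1-y)\pi)'+2f\pi=f\delta_0+f\pi(\cdot-2).$$
So $\pi$ has a jump at $0$. If $k\ge1$ and $\pi$ is $C^k$ near $2k$, the equation shows that it is $C^{k-1}$ near $2k-2$. By induction, $\pi$ is not $C^k$ near $2k$. On $\{0<x^1<1,\ x^2>x^1\}$ the last jump was made by particle $1$, and \eqref{eq:last} gives
$$p(x)=f\,(1-x^1)^{2f-2}\ \pi\Big(\frac{x^2-x^1}{1-x^1}-2\Big).$$
This proves the claim.

The line containing the segment is obtained by omitting exactly $k+1$ knots of the word $(1,\dots,1,2)$ of length $k+2$, in agreement with the definition of $\Sigma_k$. No coordinate is at the equilibrium on this segment. So the case $k=0$ contradicts the corollary on neurons in Section 3.7 of \cite{L}: the discontinuity created at the reset value is carried into the interior by the next jump.
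\end{ex}

\begin{ex}\label{ex:three}
Take $N=3$, $\lambda=1$, $v=(1,1,1)$, $W_{1\to3}=1$ and $W_{2\to3}=-1$. \emph{Then $p$ is $C^\infty$ on no nonempty open subset of $\{0<x^1<x^2<1,\ x^3<0\}$.}

The jump times $t<0$ of particle $j$, mapped to $e^t$, form a Poisson process of intensity $f\,dr/r$ on $(0,1)$. Let $U_j$ be its largest point. Then $X_0^j=1-U_j$ for $j=1,2$. Given $(U_1,U_2,U_3)=(u_1,u_2,s)$ with $s<u_2<u_1$, the law $\mu_{u,s}$ of $X_0^3-1$ has characteristic function
$$\exp\Big(\mathrm i\xi(u_1-u_2-s)+f\int_s^{u_1}(e^{\mathrm i\xi r}-1)\frac{dr}r+f\int_s^{u_2}(e^{-\mathrm i\xi r}-1)\frac{dr}r\Big).$$
Consider $Q(u,dy)=\int_0^{u_2}fs^{f-1}\mu_{u,s}(dy)\,ds$ as a distribution on $\Omega=\{1>u_1>u_2>0\}\times\R$. Since $X_0^3>0$ on $\{U_3>U_2\}$, we have $p=f^2(u_1u_2)^{f-1}Q$ on $\Omega\cap\{y<-1\}$, where $x=(1-u_1,1-u_2,1+y)$. Differentiating the characteristic function gives
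\begin{align*}
u_1(\partial_{u_1}+\partial_y)Q+fQ&=fQ(u,y-u_1),\\
u_2(\partial_{u_2}-\partial_y)Q+fQ&=fQ(u,y+u_2)+fu_2^f\,\mu_{u,u_2}.
\end{align*}

Let $\mathcal S$ be the singular support of $Q$. The measure $\mu_{u,u_2}$ is carried by $[u_1-2u_2,\infty)$ and has an atom at the endpoint. Both terms on the right of the second equation are positive measures, so $\mathcal S$ contains the surface $\{y=u_1-2u_2\}$. The same equation shows that $(u,y)\in\mathcal S$ whenever $y<u_1-2u_2$ and $(u,y+u_2)\in\mathcal S$. By the first equation, $\mathcal S$ is stable under $y\mapsto y+u_1$. Hence $\mathcal S$ contains all points $(u,lu_1-nu_2)$ with $l\ge1$ and $n\ge2$. These are dense, so $\mathcal S=\Omega$.
\end{ex}

\begin{ex}\label{ex:five}
Take $N=5$, $b^j\equiv1$ and $(W_{j\to5})_{j\le4}=w=(1,\sqrt2,-\sqrt3,-\sqrt5)$. The measure $m$ is carried by $G=(0,\infty)^4\times\R$. \emph{Its density is continuous on no nonempty open subset of $G$.} Yet for large $f$ all hypotheses of the theorem in Section 3.7 of \cite{L} hold, including \eqref{eq:balance}.

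Let $\alpha$ be the time since the last jump of particle $5$, and let $n_j$ be the number of jumps of particle $j\le4$ since then. We have $X^5=\alpha+\langle n,w\rangle$. Therefore $p=\sum_{n\in\N^4}p_n$ on $G$, where
$$p_n(x)=fe^{-f\alpha}1_{\{\alpha>0\}}\prod_{j\le4}\phi_{n_j}(\alpha,x^j),\qquad\alpha=x^5-\langle n,w\rangle,$$
$$\phi_0(\alpha,t)=fe^{-ft}1_{\{t>\alpha\}},\qquad\phi_l(\alpha,t)=fe^{-f\alpha}\frac{(f(\alpha-t))^{l-1}}{(l-1)!}1_{\{t<\alpha\}}\quad(l\ge1).$$
For $r\in\N$, the suprema of the $\phi_l$ over $\alpha\in[r,r+1]$ and $t>0$ have sum at most $f(1+e^f)$. Hence $\sum_n\sup_G p_n<\infty$.

The function $p_n$ is continuous outside the hyperplanes $\{x^5=\langle n,w\rangle\}$ and $H_{n,j}=\{x^5-x^j=\langle n,w\rangle\}$. All these hyperplanes are distinct, because the $w_j$ are rationally independent. Fix $j$, and take $n$ with $n_j=0$ and $n_l\ge1$ for $l\ne j$. Let $x\in H_{n,j}\cap G$ lie on none of the other hyperplanes and satisfy $x^j>x^l$ for all $l\le4$, $l\ne j$. Then $p_n$ has a nonzero jump across $H_{n,j}$ at $x$, whereas $p-p_n$ is continuous at $x$. Such points are dense in $G$, since any three of the weights include two of opposite signs with irrational ratio.
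\end{ex}

\section*{Appendix}
\subsection*{Proof of Lemma \ref{lem:sink}}
{\bf Step 1.} Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $Db(v)$, and give the monomial $z^\alpha$ the weight $\sum_j\alpha_j\lambda_j$. The convex hull of the eigenvalues does not contain $0$. The Poincar\'e--Dulac theorem \cite[\S24]{A} then provides holomorphic coordinates $z$ near $v$, with $z(v)=0$, in which $\dot z_j$ is a linear combination of monomials of weight $\lambda_j$. Differentiation along the flow therefore preserves weights.

Let $Z$ be the vector of the finitely many monomials whose weight is an eigenvalue. It contains the $z_j$, and $\dot Z=\Lambda Z$ for a constant matrix $\Lambda$. The vectors $Z(x)$, for real $x$ near $v$, span the whole space, because distinct monomials are linearly independent. As $Z(\gamma_t(x))\to0$, it follows that $e^{t\Lambda}\to0$.

For a large fixed $t_*$, all $t\ge t_*$ and all $x$ near $\X$, we have $Z(\gamma_t(x))=e^{t\Lambda}e^{-t_*\Lambda}Z(\gamma_{t_*}(x))$. Extracting the coordinates $z$, inverting the chart and taking real parts, we obtain
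\begin{equation}\label{eq:G}
\gamma_t(x)=H(e^{t\Lambda},x),\qquad t\ge t_0,
\end{equation}
for $t_0$ large enough. Here $H$ is real analytic near the compact set $(\{e^{t\Lambda}:t\ge t_0\}\cup\{0\})\times\X$, and $H(0,x)\equiv v$. This proves the first part.

{\bf Step 2.} Let $g(\bt,x)$ be the determinant in the definition of $D_\jj$. For each $x\in\X$, the analytic function $g(\cdot,x)$ is not identically zero. Indeed, if $t_{L+1}$ is large, the remaining $L$ jumps start close to $v$, and item 3 of Assumption \ref{ass:an} applies. We show that its order of vanishing is bounded uniformly on $\R_+^{L+1}\times\X$.

Fix $J\subset\{1,\dots,L+1\}$, and consider the region where $t_l\ge t_0$ for $l\in J$ and $t_l\le t_0$ for $l\notin J$. By \eqref{eq:G}, $\Phi_\jj$ is there a function of $y=((e^{t_l\Lambda})_{l\in J},(t_l)_{l\notin J},x)$. This function is real analytic near the compact closure $\mathcal Y$ of the range of $y$. In these variables the $\partial_l$ are linear or constant vector fields. Hence $\partial_\bt^\alpha g=g_\alpha(y)$, where all the $g_\alpha$ extend holomorphically to one complex neighbourhood of $\mathcal Y$.

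A decreasing sequence of complex analytic subsets of an open set is stationary on each compact subset \cite[Chapter 5]{GR}. So there is $r_0$ such that, at any point of $\mathcal Y$, the vanishing of the $g_\alpha$ with $|\alpha|\le r_0$ implies the vanishing of all of them. The latter is impossible at a finite $\bt$, since $g(\cdot,x)\not\equiv0$. There are finitely many $J$ and $\jj$. Therefore every $D_\jj(\cdot,x)$ vanishes to order at most $r=\max r_0+L+1$ at every point.

{\bf Step 3.} Cover $[0,T]^{L+1}\times\X$ by finitely many balls, on each of which $|\partial_e^jD_\jj|\ge c>0$ for some direction $e$ in the variable $\bt$ and some $j\le r$. If $j=0$, the sublevel set does not meet the ball for small $\eps$. For $j\ge1$ we use the classical sublevel estimate, see \cite{CCW}: if $|h^{(j)}|\ge c$ on an interval, then $\Leb\{|h|\le\eps\}\le C_j(\eps/c)^{1/j}$. Applying it on the lines of direction $e$ and using Fubini's theorem, we obtain the second part. \qed

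\end{document}
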